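# Anomaly Detection without Density Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

ANODE and its successors compare the data in a signal region with a background template learned from sidebands. We show that all such templates share a limitation, and we propose a method (DIODE) that avoids it. DIODE interpolates with signed weights. It sends positively weighted sideband events to the template and adds negatively weighted ones to the *data*. If the background is polynomial in the resonant mass, with arbitrary dependence on the other features, the two samples have exactly the same background distribution. Any classifier can then be trained and tested on the same events with a finite-sample $p$-value.

For a signal region of half-width $\delta$ and a background with $\beta$ mass derivatives, every template for the unmodified signal region has a worst-case bias of order at least $\delta^2$. DIODE achieves order $\delta^\beta$ for every selection, which is optimal. With $N$ events, it reproduces the idealized anomaly detector when $N\delta^{2\beta+1}\to0$, and no method can do so when $N\delta^{2\beta+1}\to\infty$. All results are analytic.

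## 1 Introduction

Searches at the Large Hadron Collider can target only a small fraction of the possible extensions of the Standard Model. Resonant anomaly detection broadens this coverage. It assumes that the signal is localized in a mass $m$, and it learns from the data which other features $x$ distinguish the signal.

ANODE [1] does so by interpolating a neural density estimate from the sidebands (SB) into a signal region (SR). On the LHC Olympics dataset it gave a significance improvement of about 7 and a background prediction accurate to about 10%. It also tolerated correlations between $x$ and $m$ that defeat CWoLa hunting [2]. Later methods are more sensitive [3–8]. Their common benchmark is the *idealized anomaly detector* [3], which is handed a perfect sample of SR background.

The template remains the weak point, because its errors look like signal. A recent review lists as open whether data-driven estimates can be good enough to serve as the reference for modern two-sample tests [9].

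This paper answers that question for narrow resonances with *Direct Interpolation withOut Density Estimation* (DIODE). Existing methods adjust the template to match the data. DIODE also adds a small, controlled amount of background to the data, and this makes an exact match possible. There are three main results.

- **Calibration.** The $p$-values are valid at finite sample size, with correlated features of any dimension and no assumption on the quality of a network (Theorems 1, 2 and 6).
- **Background accuracy.** The worst-case bias improves from order $\delta^2$, a barrier proved here for every template, to the optimal order $\delta^\beta$ (Theorem 4).
- **Sensitivity.** For narrow resonances, the discovery threshold equals at leading order that of the best search with a *known* background (Theorem 3, Corollary 5 and Proposition 7).

These are mathematical guarantees under stated smoothness assumptions. No numerical study was performed, and no claim is made about the significance improvement on the LHC Olympics dataset.

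Section 2 reviews earlier work and Sec. 3 defines the method. The background models are given in Sec. 4, the results in Sec. 5 and the conclusions in Sec. 6. Appendix A contains two further lower bounds.

## 2 An Overview of Resonant Anomaly Detection

### 2.1 Signal sensitivity

Most methods differ mainly in where the template comes from.

- CWoLa hunting [2] uses the adjacent sidebands, which requires $x$ to be nearly independent of $m$.
- ANODE, CATHODE [3] and LaCATHODE [4] interpolate a learned conditional density. R-ANODE [5] keeps such a background and fits the signal density on top of it.
- CURTAINs [6] transports sideband events with a learned map. SALAD [7] and FETA [8] correct a simulation.

Better classifiers and larger feature sets [10] are complementary to the choice of template, and can also be used with DIODE.

### 2.2 Background estimation

Das et al. [11] measure the bias of direct background estimation and treat it as a systematic uncertainty. They find about 70% for CATHODE at a background efficiency of $10^{-4}$, and about 100% for CWoLa with a correlated feature. Hein, Nachman and Shih [12] find that training and testing on the same events may be the most sensitive strategy if it can be calibrated. Their study assumes a known background. Table 1 summarizes the available routes to a $p$-value.

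| Strategy | What its validity rests on |
|---|---|
| Direct estimate from a template [1, 11] | An empirical estimate of the bias |
| Classifier two-sample test [13] | A true background sample |
| Independence test [14] | Independence of $x$ and $m$ |
| Weighted conformal calibration [15] | The SB-to-SR density ratio (exact only if this is known) |
| Decorrelation and a mass fit [16] | A separately trained classifier, a fit function and large counts |
| DIODE | Smoothness in $m$ at fixed $x$ |

*Table 1: Calibration strategies and their requirements.*

In statistics, the closest methods are local permutation tests [17], which exchange nearby observations that are approximately identically distributed. Signed sideband weights are familiar from sPlot, as are the difficulties they cause for classifiers [18].

The tools used below are classical: Poisson marking [19], Richardson extrapolation [20], label resampling for Poisson processes [21], Rosenbaum's bound for biased assignments [22], and the analysis of scan statistics [23]. To our knowledge, the exact reduction in Theorem 1 is new, as is the separation from all templates in Theorem 4 and Corollary 5.

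## 3 The DIODE Method

Center and scale the mass so that the hypothesized resonance is at zero and the available range is $[-1,1]$. The SR is $|m|\le\delta$, and masses inside it are written $u$. Events form a Poisson process with intensity $b(x,m)+s(x,m)$, where both terms are unknown. The signal $s\ge0$ is confined to the SR. Leakage into the sidebands would affect the power but not the calibration, which concerns $s=0$.

Call two samples an *idealized pair*, with background $b'$ and oversampling $K$, if they are independent Poisson processes on the SR with intensities $b'+s$ and $Kb'$. This is the input of the idealized anomaly detector.

Let $\kappa(u,m)$ be a kernel that interpolates from the SB to the SR, and let $\kappa_\pm=\max(\pm\kappa,0)$. Call $K>0$ *admissible* if

$$\int_{\rm SR}\big[K\kappa_+(u,m)+\kappa_-(u,m)\big]\,du\le1\quad\text{for all }m\in{\rm SB}.\tag{1}$$

DIODE builds a data sample $\mathcal D$ and a template $\mathcal T$. Every SR event goes into $\mathcal D$. Each SB event $(x,m)$ independently has one of three outcomes:

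1. It enters $\mathcal T$ as $(x,u)$, with probability density $K\kappa_+(u,m)$.
2. It enters $\mathcal D$ as $(x,u)$, with probability density $\kappa_-(u,m)$. Such events are called *ballast*.
3. It is discarded, with the remaining probability.

The features $x$ are never altered, and no event is used twice. Define

$$b_\pm(x,u)=\int_{\rm SB}\kappa_\pm(u,m)\,b(x,m)\,dm,\qquad e=b-(b_+-b_-).\tag{2}$$

The residual $e$ is the error of a one-dimensional interpolation at fixed $x$.

**Theorem 1.** *The samples $\mathcal D$ and $\mathcal T$ are independent Poisson processes with intensities $b_++e+s$ and $Kb_+$. If $e=0$, they are exactly an idealized pair, with the full signal $s$ and background $b_+=b+b_-$.*

*Proof.* By Eq. (1), the outcome and new mass of each event form a well-defined independent mark. Independently marking a Poisson process gives a Poisson process, and its restrictions to disjoint sets are independent [19]. The SR events, the ballast and the template are therefore independent Poisson processes. Integrating out the original masses gives their intensities as $b+s$, $b_-$ and $Kb_+$. Finally, $b+b_-=b_++e$. ∎

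### 3.1 The interpolation kernel

Choose an integer $J\ge1$ and a ratio $\rho>1$ with $L=\rho^J\delta\le1$. Also choose a positive reference shape $w(m)$, such as a rough guess of the spectrum. For $i=1,\dots,J$, band $i$ is $\rho^{i-1}\delta<|m|\le\rho^i\delta$. In that band, set

$$\kappa(u,m)=\frac{w(u)}{w(m)}\,\frac{1+u/m}{2(\rho-1)\rho^{i-1}\delta}\prod_{\substack{l=1\\ l\ne i}}^{J}\frac{\rho^{2(l-i)}-u^2/m^2}{\rho^{2(l-i)}-1}.\tag{3}$$

The kernel vanishes for $|m|>L$. Its sign in band $i$ is $(-1)^{i-1}$, so the bands alternately supply template and ballast.

**Lemma 1.** *Let $t$ be uniform on $(\delta,\rho\delta]$, let $t_i=\rho^{i-1}t$, and let $h=b/w$.*

*(a) If $h$ has $2J$ continuous mass derivatives, then for some $\zeta=\zeta(x,u,t)\in[-L,L]$,*

$$e(x,u)=w(u)\,\mathbb E_t\Big[\frac{\partial_m^{2J}h(x,\zeta)}{(2J)!}\prod_{i=1}^J(u^2-t_i^2)\Big].\tag{4}$$

*(b) Let $w=1$ and $\rho\ge2$, and define $\eta$ by*

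$$1+2\eta=\prod_{a=1}^{J-1}\frac{\rho^{2a}+1}{\rho^{2a}-1}.$$

*Then $\int\kappa_-\,dm\le\eta$ and $1\le\int\kappa_+\,dm\le1+\eta$. The oversampling $K=(\rho-1)/(1+\eta)$ is admissible, and $\eta\le3/\rho^2$ for every $J$.*

*Proof.* (a) Consider Lagrange interpolation at the $2J$ nodes $\pm t_i$. The basis polynomial for the node $\pm t_i$ is

$$\frac12\Big(1\pm\frac u{t_i}\Big)\Lambda_i(u),\qquad\Lambda_i(u)=\prod_{l\ne i}\frac{t_l^2-u^2}{t_l^2-t_i^2}.$$

The node $t_i$ has density $1/[(\rho-1)\rho^{i-1}\delta]$. Thus $\int\kappa\,b\,dm$ is $w(u)$ times the average over $t$ of the interpolant of $h$. Equation (4) is the averaged Lagrange remainder.

(b) In the SR, $|\Lambda_i(u)|\le|\Lambda_i(0)|$, and $\Lambda_i(0)$ does not depend on $t$. Let $P(z)=\sum_i\Lambda_i(0)z^{i-1}$. Interpolation reproduces $1,m^2,\dots,m^{2J-2}$, so $P(1)=1$ and $P(\rho^{2a})=0$ for $1\le a<J$. It follows that

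$$P(z)=\prod_{a=1}^{J-1}\frac{\rho^{2a}-z}{\rho^{2a}-1},\qquad\sum_i|\Lambda_i(0)|=P(-1)=1+2\eta.$$

Together with $\sum_i\Lambda_i(u)=1$, this gives the bounds on $\int\kappa_\pm\,dm$.

In band $i$,

$$\int_{\rm SR}|\kappa|\,du\le\frac{|\Lambda_i(0)|}{(\rho-1)\rho^{i-1}}.$$

This is at most $(1+\eta)/(\rho-1)$ for odd $i$, and at most $\eta/[\rho(\rho-1)]$ for even $i$. Also,

$$\log(1+2\eta)\le\sum_{a\ge1}\frac2{\rho^{2a}-1}\le\frac{2\rho^2}{(\rho^2-1)^2}\le\frac{32}{9\rho^2}\le\frac89.$$

Since $\exp(y)-1\le1.62\,y$ on $[0,8/9]$, we obtain $\eta\le3/\rho^2<1$. Equation (1) therefore holds in every band. ∎

For general $w$, let $W=\sup w(u)/w(m)$, with $u$ in the SR and $m$ in the bands. The same bounds show that $K=(\rho-1)/[W(1+\eta)]$ is admissible whenever $W\eta\le\rho(\rho-1)$.

### 3.2 Estimating the background

For a fixed selection $A$, let $n_{\mathcal T}(A)$ and $n_-(A)$ count the template and ballast events. By the proof of Theorem 1,

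$$\hat B_A=n_{\mathcal T}(A)/K-n_-(A)\quad\text{has mean}\quad\int_A(b-e).\tag{5}$$

A search must also account for having chosen its selection from the data. To do this, pool the two samples, with label $y=1$ for $\mathcal D$ and $y=0$ for $\mathcal T$. Let $\Theta$ be any statistic of the unordered points $(x,u,y)$. It may include the entire training and tuning of a classifier.

Generate $n$ toys by keeping the points and redrawing the labels independently, with probability

$$\pi_\varepsilon=\frac{1+\varepsilon}{1+\varepsilon+K}$$

for $y=1$. Here $\varepsilon\ge0$ is a tolerance. Recompute the statistic on each toy and set

$$p=\frac{1+\#\{\Theta_{\rm toy}\ge\Theta\}}{1+n}.$$

One statistic needs no toys. Fix a family of $M$ selections, for example all cuts representable by a given network at finite precision. If $A$ contains $n_A$ pooled events, of which $y_A$ have label 1, define

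$$\Theta_{\rm scan}=\max_A\sup_{\pi_\varepsilon\le\pi<1}\Big[y_A\log\frac\pi{\pi_\varepsilon}+(n_A-y_A)\log\frac{1-\pi}{1-\pi_\varepsilon}\Big],\tag{6}$$

and let $p_{\rm scan}=\min\{1,M\exp(-\Theta_{\rm scan})\}$. An incomplete maximization only increases $p_{\rm scan}$.

**Theorem 2.** *Suppose that $s=0$, and let $0<\alpha<1$.*

*(a) If $e=0$ and the toys use $\pi_0$, then $\Pr(p\le\alpha)\le\alpha$ for every statistic.*

*(b) If $e\le\varepsilon b_+$ and the toys use $\pi_\varepsilon$, the same holds for every statistic that is nondecreasing in the labels. It also holds for $p_{\rm scan}$.*

*(c) If $|e|\le\varepsilon b_+$ and the toys use $\pi_0$, let $\Delta^2=\int e^2/b_+$. For every statistic and every $q\ge2$,*

$$\Pr(p\le\alpha)\le\alpha^{1-1/q}\exp\Big[\tfrac12(q-1)(1+\varepsilon)^{q-2}\Delta^2\Big].$$

*Proof.* By Theorem 1, the labels are independent given the pooled points, with

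$$\Pr(y=1\mid x,u)=\frac{b_++e}{b_++e+Kb_+}.$$

(a) This probability equals $\pi_0$. The observed and toy statistics are exchangeable, so the rank $p$ is a valid $p$-value.

(b) The probability is at most $\pi_\varepsilon$. Couple the labels to independent Bernoulli($\pi_\varepsilon$) labels $y'\ge y$. Replacing $y$ by $y'$ can only decrease $p$, and the argument in (a) applies to $y'$.

The term in Eq. (6) for each $A$ is also nondecreasing in the labels. By the binomial Chernoff bound, it is at least $z$ with probability at most $\exp(-z)$. A union bound over the $M$ selections proves the claim for $p_{\rm scan}$.

(c) Let $\mathcal L$ be the likelihood ratio of the actual pair to the idealized pair with background $b_+$, and put $v=e/b_+$. The exponential formula for Poisson processes gives

$$\log\mathbb E_{\rm ideal}\mathcal L^q=\int b_+\big[(1+v)^q-1-qv\big]\le\tfrac12q(q-1)(1+\varepsilon)^{q-2}\Delta^2.\tag{7}$$

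Now apply Hölder's inequality to $\mathbb E_{\rm ideal}[\mathcal L\,\mathbf 1(p\le\alpha)]$ and use (a). ∎

The random seed must be fixed before unblinding. A scan over resonance masses can be covered by a further union bound.

### 3.3 Comparison with CWoLa hunting and ANODE

For $J=1$ there is no ballast, and DIODE is essentially CWoLa hunting with linear interpolation. Going beyond this order requires negative weights, because $\delta^2-m^2$ is positive in the SR and negative throughout the SB.

ANODE leaves the required subtraction to a density estimator, which must resolve the distribution of $x$ to carry it out. DIODE moves the negative term to the other side of the comparison, so nothing about $x$ has to be learned.

A polynomial sideband fit after an independently chosen cut can also reach high order. It provides a yield for that cut, but no background sample against which to learn the cut.

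## 4 Details of the Background Models

Three classes of backgrounds are considered. None restricts the dimension of $x$ or requires smoothness in $x$.

**Polynomial backgrounds.** Here $b=w(m)\sum_{k<2J}a_k(x)m^k\ge0$ on $[-L,L]$, with unknown functions $a_k$. Equation (4) gives $e=0$, so Theorem 2(a) applies however strong the correlations are.

**Smooth backgrounds.** For an integer $\beta\ge2$, the class $\mathcal B_\beta$ contains all $b=Np_0(x)g(x,m)$ in which $p_0$ is a probability density and

$$\tfrac12\le g\le\tfrac32,\qquad|\partial_m^lg|\le1\quad(1\le l\le\beta).$$

The number $N\ge1$ sets the size of the dataset.

**Backgrounds without narrow structure.** The class $\mathcal G_\sigma$ contains all

$$b(x,m)=\exp\Big(-\frac{m^2}{2\sigma^2}\Big)\int\exp(\lambda m)\,\mu_x(d\lambda).\tag{8}$$

Each $\mu_x$ is a positive measure for which the integral is finite on an open interval containing $[-L,L]$.

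For $c\ge0$, $\exp(cm^2)$ is the moment generating function of a Gaussian. The class therefore contains all exponentials and all Gaussians of width at least $\sigma$. It is closed under mixtures with $x$-dependent weights. In particular it contains falling power laws, which are mixtures of exponentials.

## 5 Results

### 5.1 Sensitivity

Suppose a selection $A$ contains $S>0$ signal and $B>0$ background events on average in the original SR. With $r=S/B$, its Asimov significance for a known background [24] is given by

$$Z^2=2\big[(B+S)\log(1+r)-S\big].$$

Let $\eta_A=B^{-1}\int_Ab_-$ be its ballast fraction, and let $C=1+\frac12\log(1+r)$.

**Theorem 3.** *Let $e=0$, $\varepsilon=0$ and $0<\gamma<1$. Suppose that one of the $M$ selections satisfies*

$$Z\sqrt{\frac K{(1+K+r)(1+\eta_A)}}\ \ge\ \sqrt{2\log\frac M\alpha}+2\sqrt{2C\log\frac1\gamma}.\tag{9}$$

*Then $p_{\rm scan}\le\alpha$ with probability at least $1-\gamma$.*

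*Proof.* Put $B_+=(1+\eta_A)B$. The counts $n_1$ and $n_0$ of the two labels in $A$ are independent Poisson variables, with means $\mu_1=B_++S$ and $\mu_0=KB_+$. Choosing $\pi=\mu_1/(\mu_0+\mu_1)$ in Eq. (6) gives

$$\Theta_{\rm scan}\ge\ell=n_1g_1+n_0g_0,\qquad g_1=\log\frac\pi{\pi_0},\quad g_0=\log\frac{1-\pi}{1-\pi_0},$$

where $g_0<0<g_1\le\log(1+r)$.

Write $\mathbb E\ell=Z_*^2/2$. As functions of $S$, both $Z_*^2/2$ and $Z^2/2$ vanish at $S=0$ together with their first derivatives. Their second derivatives are

$$\frac1{B_++S}\,\frac K{1+K+S/B_+}\qquad\text{and}\qquad\frac1{B+S}.$$

Between zero and the true $S$, the ratio of these is at least $K/[(1+K+r)(1+\eta_A)]$. Hence $Z_*$ is at least the left side of Eq. (9).

It remains to control the fluctuations of $\ell$. Let $\chi(g)=\exp(-g)-1+g$. Since $\sum_k\mu_k\exp(-g_k)=\sum_k\mu_k$, we have $Z_*^2/2=\sum_k\mu_k\chi(g_k)$.

Let $0\le\theta\le1$. For $g\le0$, the power series gives $\chi(\theta g)\le\theta^2\chi(g)$. For $g\ge0$,

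$$\frac{g^2}{2+g}\le\chi(g)\le\frac{g^2}2,\tag{10}$$

where the first inequality is equivalent to $\tanh(g/2)\le g/2$. Thus $\chi(\theta g_k)\le C\theta^2\chi(g_k)$ for both labels, and

$$\log\mathbb E\exp[-\theta(\ell-\mathbb E\ell)]=\sum_k\mu_k\chi(\theta g_k)\le\tfrac12C\theta^2Z_*^2.$$

Set $v=\sqrt{2C\log(1/\gamma)}$ and $\theta=v/(CZ_*)\le1$. By Markov's inequality, $\ell\ge\frac12Z_*(Z_*-2v)$ with probability at least $1-\gamma$. By Eq. (9), this is at least $\log(M/\alpha)$. ∎

Appendix A shows that the term $\sqrt{2\log(M/\alpha)}$ is in general unavoidable, even when the background is known. The leading cost of not knowing it is the square root on the left of Eq. (9). This factor tends to one as the available window widens relative to the SR, as Table 2 illustrates.

| $\rho$ | $L/\delta$ | Ballast bound $\eta$ | $K$ | Factor in Eq. (9), at least |
|---|---|---|---|---|
| 2 | 4 | 1/3 | 3/4 | 0.56 |
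| 3 | 9 | 1/8 | 16/9 | 0.75 |
| 4 | 16 | 1/15 | 45/16 | 0.83 |
| 8 | 64 | 1/63 | 441/64 | 0.92 |

*Table 2: Lemma 1 evaluated for $J=2$, which is exact for cubic mass dependence. The last column assumes a flat selected spectrum and $r\to0$. A perfect template of the same size as the data gives $1/\sqrt2\approx0.71$.*

### 5.2 Background estimation

A *template rule* is any map, possibly randomized, from the full dataset to a probability distribution $\hat P$ of $x$. Its target is the distribution $P_b$ of $x$ for the SR background. The definition covers all the methods of Sec. 2.1, with any architecture and any fixed simulation. A useful rule must remain accurate when signal is present, since otherwise the SR data would be their own perfect template.

Fixed positive kernels are well known to be limited to second order. Part (b) below shows that in the worst case, learning does not remove this limit.

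**Theorem 4.**

*(a) Run DIODE with $w=1$, $\rho\ge2$ and $2J\ge\beta$. For every $b\in\mathcal B_\beta$,*

$$|e|\le\varepsilon_\beta\min(b,b_+),\qquad b_-\le3\eta\,b,\qquad\varepsilon_\beta=\frac{7(\rho^J\delta)^\beta}{\beta!}.$$

*Hence $\hat B_A$ has relative bias at most $\varepsilon_\beta$ for every selection, however tight, and Theorem 2(b) applies with $\varepsilon=\varepsilon_\beta$.*

*(b) Let $x\in[0,1]^d$. For every template rule and every $N$,*

$$\sup_{b\in\mathcal B_\beta,\ s,\ A}\big|\mathbb E\hat P(A)-P_b(A)\big|\ge\frac{\delta^2}6.$$

*This holds already for backgrounds quadratic in $m$, on which DIODE with $J\ge2$ has no bias. If the $x$-derivatives of $b/N$ of orders $1,\dots,\nu$ are also bounded by one, the supremum is still at least $c_{\nu,d}\,\delta^2(\delta^2/N)^{\nu/d}$, with $c_{\nu,d}>0$.*

*(c) Every estimator of the SR background yield has relative bias at least $c_\beta\delta^\beta$ for some $b\in\mathcal B_\beta$ and some signal, with $c_\beta>0$.*

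*Proof.* (a) The kernel reproduces the Taylor polynomial of $g(x,\cdot)$ of degree $\beta-1$. The Taylor remainder is at most $L^\beta/\beta!$ on $[-L,L]$. Lemma 1 then gives

$$|e|\le(2+2\eta)\,Np_0\,\frac{L^\beta}{\beta!}\le\frac72\,Np_0\,\frac{L^\beta}{\beta!}.$$

Both $b$ and $b_+$ are at least $Np_0/2$, while $b_-\le\frac32\eta Np_0$. The claims follow.

(b) Divide $[0,1]^d$ into $n$ equal cubes. In cube $k$, place a translate $\varphi_k$ of one function with values in $[0,1]$. For independent uniform signs $\xi_k$ and $0<a\le\frac12$, define

$$f_\xi=\sum_k\xi_k\varphi_k,\qquad b_\xi=N\big[1+a(\delta^2-m^2)f_\xi\big],\qquad s_\xi=Na(\delta^2-m^2)(1-f_\xi)\mathbf 1_{\rm SR}.$$

Then $b_\xi\in\mathcal B_\beta$ and $s_\xi\ge0$. In the SR, $b_\xi+s_\xi$ does not depend on $\xi$, so only the sidebands carry information about the signs.

In the sidebands, $\delta^2-m^2<0$. An event observed in cube $k$ can therefore only lower the posterior odds for $\xi_k=+1$. The only other contribution to these odds is the Poisson normalization. It adds at most

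$$\frac{2Na}n\int_{\rm SB}(m^2-\delta^2)\,dm\le\frac{4Na}{3n}$$

to the log odds. Thus $\mathbb E[\xi_k\mid\text{data}]\le\tanh[2Na/(3n)]\le2Na/(3n)$. Because $\hat P$ is a *positive* measure of unit mass,

$$\mathbb E\int f_\xi\,d\hat P=\mathbb E\sum_k\mathbb E[\xi_k\mid\text{data}]\int\varphi_k\,d\hat P\le\frac{2Na}{3n}.\tag{11}$$

For the true distribution, put $c=2a\delta^2/3$, $\bar f=\int f_\xi\,dx$ and $I=\int f_\xi^2\,dx$. Here $I$ does not depend on $\xi$, and $\bar f^2\le I$. Then

$$\int f_\xi\,dP_{b_\xi}=\frac{\bar f+cI}{1+c\bar f}.$$

Averaging over the pair $\pm\xi$ gives $c(I-\bar f^2)/(1-c^2\bar f^2)\ge c(I-\bar f^2)$. Moreover, $\mathbb E\bar f^2\le1/n$. Comparing with Eq. (11), there is a fixed $\xi$ for which

$$\int f_\xi\,d\big(P_{b_\xi}-\mathbb E\hat P\big)\ge\frac{2a}3\Big(\delta^2I-\frac{N+1}n\Big).$$

Since $|f_\xi|\le1$, some set $A$ has a discrepancy of at least half this amount.

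For the first claim, take indicator functions, so that $I=1$. Set $a=\frac12$ and let $n\to\infty$.

For the second claim, take rescaled copies of a fixed smooth bump, so that $I$ is a constant. Let $n$ be the smallest $d$-th power that is at least $2(N+1)/(\delta^2I)$. The derivative bounds hold when $a$ is a small constant times $n^{-\nu/d}$, and the discrepancy is at least $a\delta^2I/6$.

(c) Let $\phi\ge0$ be a smooth bump supported in $[-1,1]$. Take $b_0=Np_0$ and $s_0=c'\delta^\beta\phi(m/\delta)\,b_0$. For a small constant $c'$ depending on $\beta$, the sum $b_0+s_0$ belongs to $\mathcal B_\beta$. The hypotheses $(b_0,s_0)$ and $(b_0+s_0,0)$ give identically distributed data. Their SR background yields differ by a fraction of order $\delta^\beta$, so any estimator is biased at this order under one of them. ∎

If a rule uses only sideband events, the signal in (b) can be dropped and the bias is present under the null hypothesis. Smoothness in $x$ does not remove the problem in high dimensions. At fixed $\delta$ and $d>2\nu$, the bound in (b) decreases more slowly than the statistical error $N^{-1/2}$.

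**Corollary 5.** *Let $N\to\infty$ and $\delta\to0$, with backgrounds in $\mathcal B_\beta$.*

*(a) If $N\delta^{2\beta+1}\to0$, DIODE can be tuned so that its output is within $o(1)$ in total variation of an idealized pair with signal $s$, background $(1+o(1))\,b$ and $K\to\infty$. This is uniform in $b$, $s$ and the dimension of $x$.*

*(b) If $N\delta^5\to\infty$, the worst-case bias of every template rule exceeds the statistical error $(N\delta)^{-1/2}$ by a diverging factor.*

*(c) If $N\delta^{2\beta+1}\to\infty$, there are signals with $Z\to\infty$ against which every test of level $\alpha$ on $\mathcal B_\beta$ has power at most $\alpha$.*

*Proof.* (a) Take $J=\lceil\beta/2\rceil$. By Theorem 4(a),

$$\Delta^2\le3N\delta\,\varepsilon_\beta^2=O\big(\rho^{2J\beta}N\delta^{2\beta+1}\big).$$

Let $\rho\to\infty$ slowly enough that $\Delta\to0$ and $\rho^J\delta\to0$. Then $K\to\infty$ by Lemma 1, and $|b_+/b-1|\le3\eta+\varepsilon_\beta\to0$.

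Apply Eq. (7) with $q=2$ and with $b_++s$ in place of $b_+$. The $\chi^2$ divergence from the idealized pair is at most $\exp(\Delta^2)-1\to0$, which implies convergence in total variation.

(b) This follows from Theorem 4(b).

(c) The signal $s_0$ in the proof of Theorem 4(c) has $Z^2$ of order $N\delta^{2\beta+1}$, and $b_0+s_0$ is itself a null hypothesis. ∎

In case (a), any procedure designed for an idealized pair has asymptotically its idealized rejection probability when run on the DIODE output. In particular, Theorem 3 carries over, and for bounded $r$ the factor in Eq. (9) tends to one. For $\beta\ge3$ and

$$N^{-1/5}\ll\delta\ll N^{-1/(2\beta+1)},$$

DIODE realizes the idealized detector, while every template rule is dominated by its worst-case bias.

### 5.3 Performance with correlated features

For a large nonparametric class, no tolerance is needed.

**Theorem 6.** *Let $J$ be odd, let $w(m)=\exp(-m^2/2\sigma^2)$, and let $K$ be admissible. Then $e\le0$ for every $b\in\mathcal G_\sigma$. Consequently, the $p$-values in Theorem 2(b) are valid with $\varepsilon=0$ at every sample size.*

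*Proof.* By Eq. (8),

$$\partial_m^{2J}(b/w)=\int\lambda^{2J}\exp(\lambda m)\,\mu_x(d\lambda)\ge0.$$

The product in Eq. (4) has an odd number of negative factors, so $e\le0$. ∎

The correlation test of Ref. [1] shifts the features by an amount proportional to the mass. Suppose that the features are measured with Gaussian resolution $\Sigma$, and that the background before smearing is $b_1\in\mathcal G_{\sigma_1}$. After a shift by $cm$, where $c$ is a vector, the intensity is

$$b(x,m)=\int\mathcal N(x-x'-cm;\Sigma)\,b_1(x',m)\,dx'.$$

As a function of $m$, the Gaussian factor is $\exp(-m^2c^\top\Sigma^{-1}c/2)$ times an exponential. Therefore $b\in\mathcal G_\sigma$ whenever

$$\sigma^{-2}\ge\sigma_1^{-2}+c^\top\Sigma^{-1}c.$$

Theorem 6 controls false discoveries for all such shifts, without $c$ or $b_1$ being known. The residual acts as a negative signal, which by Eq. (4) is of order $\delta^{2J}$ for fixed $b$ and $\rho$. It can be large enough to cost sensitivity when $\sigma$ is comparable to $\delta$.

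Strong correlations can first be reduced by replacing $x$ with $\Phi(x,m)$, where $\Phi$ is fixed independently of the analyzed events. The latent map of a flow [4] is one choice. The transformed events are still Poisson, so the results above apply to their intensity. Errors of the flow then cancel exactly if they leave $b/w$ polynomial in $m$ of degree below $2J$, however large or irregular they are in the features. Some transformation is necessary if $x$ determines $m$, because $b$ is then not smooth in $m$ at fixed $x$.

## 6 Conclusions

This paper has introduced DIODE, which converts sideband interpolation into a two-sample problem made of real events. Adding ballast to the signal region removes a second-order bias that no template can avoid in the worst case. The method has finite-sample $p$-values and background accuracy of optimal order. For sufficiently narrow resonances, it has the leading sensitivity of a search with known background.

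Its practical limits are also visible in the formulas. Wide resonances and steep spectra reduce the oversampling. A learned template can be better when the background has simple structure in $x$. Calibrating an arbitrary network at $5\sigma$ takes millions of retrainings, while the closed-form alternative is conservative for redundant families of selections. A numerical study of these tradeoffs on collider data is the natural next step.

## A Comments on optimality

The first bound is a finite-sample Poisson version of a standard argument for scan statistics [23]. It shows that the leading term in Eq. (9) cannot be improved in general.

**Proposition 7.** *Let $b$ be known, and let $A_1,\dots,A_M$ be disjoint selections, each with expected background $B$. Let $s=rb\mathbf 1_{A_k}$ for an unknown $k$. If*

$$Z+\sqrt{C/\gamma}\le\sqrt{2\log(M\gamma/\alpha)},$$

*then every test of level $\alpha$ has power at most $3\gamma+\alpha/\gamma$ for some $k$.*

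*Proof.* With $n_k$ events in $A_k$, the likelihood ratio for alternative $k$ is $\mathcal L_k=(1+r)^{n_k}\exp(-S)$. Let $\bar{\mathcal L}$ be the average of these ratios. The average power is at most

$$2\gamma+\frac1M\sum_k{\Pr}_k\big(\bar{\mathcal L}>2\gamma/\alpha\big).$$

Under alternative $k$, the sum $M^{-1}\sum_{l\ne k}\mathcal L_l$ has mean at most one. It exceeds $\gamma/\alpha$ with probability at most $\alpha/\gamma$.

The variable $\log\mathcal L_k$ has mean $Z^2/2=(B+S)\chi(\log(1+r))$. Its variance is $(B+S)\log^2(1+r)$, which is at most $CZ^2$ by Eq. (10). The hypothesis gives $\log(M\gamma/\alpha)\ge Z^2/2+Z\sqrt{C/\gamma}$. By Chebyshev's inequality, $\mathcal L_k/M>\gamma/\alpha$ with probability at most $\gamma$. Adding the three terms proves the claim. ∎

The second bound shows that ballast is necessary.

**Proposition 8.** *Let $\kappa$ be any kernel on $\delta<|m|\le L$ that reproduces $1$ and $m^2$, and let $K$ be admissible. On a flat spectrum, its ballast fraction satisfies*

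$$\bar\eta\ge\frac{(K+1)(K+2)\,\delta^2}{3L^2}.$$

*Proof.* Let $\bar\kappa_\pm(m)$ be the average of $\kappa_\pm(u,m)$ over the SR. These functions have integrals $1+\bar\eta$ and $\bar\eta$, and Eq. (1) gives $\bar\kappa_+\le1/(2\delta K)$. The second moment of $\bar\kappa_+$ is therefore at least that of unit mass spread uniformly over $\delta<|m|<(1+K)\delta$. Hence

$$\frac{\delta^2}3(K^2+3K+3)\le\int m^2\bar\kappa_+\,dm=\frac{\delta^2}3+\int m^2\bar\kappa_-\,dm\le\frac{\delta^2}3+\bar\eta L^2.$$

Rearranging gives the claim. ∎

For $J=2$, Eq. (3) has $\eta=1/(\rho^2-1)$, $K\sim\rho$ and $L=\rho^2\delta$. As $\rho\to\infty$, it is within a factor of three of this bound.
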